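# Using Products of Residuals to Calibrate Confidence Intervals under Unknown Spatial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many outcomes are regressed on one treatment, and the units are dependent in an unknown way. If the treatment were known not to affect these outcomes, their coefficients would reveal the distribution of sampling errors. We prove that this placebo distribution can be recovered even when every effect is arbitrary and unknown. The main conditions are that either the treatment or the errors be weakly dependent, and that the effective number of outcomes diverge, however slowly. No clusters or distances are used. The errors need not be Gaussian or share a correlation matrix, and with a weakly dependent treatment their correlations need not be sparse. The resulting intervals have asymptotically exact coverage on average across outcomes, and for the outcome of interest when outcomes are exchangeable. With a weakly dependent treatment, we also estimate the average sampling variance at the minimax rate. Knowing all the effects would not improve this rate.

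## 1. Introduction

A standard error for spatial data usually begins with a statement about which units can be dependent. The researcher supplies clusters (Liang and Zeger, 1986) or distances (Conley, 1999; Müller and Watson, 2022). If dependence runs along other lines, confidence intervals can be much too short.

DellaVigna, Imbens, Kim, and Ritzwoller (2025), henceforth DIKR, propose to learn the dependence from other outcomes measured on the same units. Their Thresholding Multiple Outcomes (TMO) estimator keeps the pairs of units whose residuals are highly correlated across outcomes. Their theory concerns a sample mean, with Gaussian errors whose correlation matrix is sparse and common to all outcomes ("proportionality"). It describes the bias of the variance estimator, and shows that this bias need not vanish. It leaves open whether multiple outcomes can deliver valid confidence intervals for a regression coefficient. We show that they can, and that none of Gaussianity, proportionality, or sparsity is essential.

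Consider a researcher who knows the true effect on each of $d$ outcomes. She sees $d$ realized estimation errors, and can use their distribution as a reference without modeling the dependence. We call this the *placebo distribution*. When the effects are unknown, this information appears to be lost, because least squares makes every residual vector exactly orthogonal to the treatment.

Products of residuals are not orthogonal to the treatment. We use them as artificial placebo outcomes. A product of $k$ residuals has the wrong dependence, since its correlations are the $k$th powers of the original ones. The error is systematic, however, and can be removed by extrapolating from $k=3,5,\ldots$ back to $k=1$.

Section 2 states the assumptions. Section 3 gives the main result: extrapolation recovers the whole placebo distribution, and yields intervals with asymptotically exact average coverage and the same length as the infeasible ones. The number of outcomes can grow arbitrarily slowly relative to the number of units $n$, and no dependent pair has to be identified. Section 4 gives a simple variance estimator that converges at the optimal rate. Section 5 gives three impossibility results. Proofs are in the Appendix.

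#### Related Literature

The closest work is DIKR, from which we take the idea of learning dependence across outcomes. Their calibration of the threshold requires $\log n=o(d)$. Bai, Choi, and Liao (2024) and Cai (2021) threshold covariances estimated from long panels, under sparsity or cluster structure. Leung (2022) needs no knowledge of the dependence, at the cost of a slower rate of convergence.

It is known that restrictions on the treatment can replace restrictions on the errors (Barrios et al., 2012; Abadie et al., 2023). Ding et al. (2026) give a general account of this symmetry when clusters or distances are known. We use the same two routes when they are unknown.

Reference distributions are estimated from known negative controls by Schuemie et al. (2014) and Gao and Zhao (2023). They are estimated from collections of mostly null effects by Devlin and Roeder (1999), Efron (2004), and Jin and Cai (2007). Here no effect need be null. Average coverage is the criterion studied by Armstrong, Kolesár, and Plagborg-Møller (2022). Our use of Chebyshev polynomials and moment fitting follows ideas in Wu and Yang (2019) and Kong and Valiant (2017). To our knowledge, the extrapolation from products of residuals is new.

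## 2. The Placebo Distribution

### 2.1 Problem

For units $i\in[n]$ and outcomes $j\in[d]$, let
$$Y_i^{(j)}=\tau^{(j)}W_i+X_i^\top\theta^{(j)}+\varepsilon_i^{(j)}.$$
The coefficients are unrestricted, and outcome 1 is the outcome of interest. Let $H_X$ be the projection orthogonal to the covariates. Put $w=H_XW$ and $N=\|w\|^2$. The least squares errors are
$$b^{(j)}=\hat\tau^{(j)}-\tau^{(j)}=w^\top\varepsilon^{(j)}/N.$$
Let $\hat e_i\in\mathbb R^d$ collect the least squares residuals of unit $i$.

The placebo distribution $F_n$ is the empirical distribution of $|b^{(1)}|,\ldots,|b^{(d)}|$. Write $M_m$ for its $m$th moment and $t_\alpha^\star$ for its $(1-\alpha)$-quantile. The intervals $\hat\tau^{(j)}\pm t^\star_\alpha$ are the shortest of this form that cover a fraction $1-\alpha$ of the effects.

Limits are taken along any sequence of models with $n\to\infty$ and with the constants $c,C,C_k$ held fixed. The conclusions are therefore uniform over models. We write $\|\cdot\|$ for Euclidean and operator norms. For vectors indexed by outcomes, or by tuples of outcomes, $|\cdot|_q$ and $\langle\cdot,\cdot\rangle$ use averages in place of sums. Thus $|x|_q^q=d^{-1}\sum_j|x_j|^q$ on $\mathbb R^d$.

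### 2.2 Weak Dependence on One Side

**Assumption 1 (Weak Dependence).** *For some $\kappa\ge1$, one of the following holds.*

**(T)** *Conditional on $(X,\varepsilon)$, we have $\mathbb Ew=0$, $\max_i\mathbb Ew_i^4\le C$, and $P\{N\ge cn\}\to1$. For every $k\ge2$, the joint cumulants satisfy*
$$\max_{i_1}\sum_{i_2,\ldots,i_k}|\operatorname{cum}(w_{i_1},\ldots,w_{i_k})|\le C_k\kappa^{k-1}.\tag{1}$$
*In this case, set $e=H_X\varepsilon$.*

**(E)** *Conditional on $(X,W)$, the vectors $\varepsilon_i\in\mathbb R^d$ have a common distribution with mean zero, and a dependency graph with degrees at most $\kappa-1$. The matrix $X$ has a bounded number of columns, one of them constant. These columns and $w$ are normalized to be orthogonal with squared norm $n$, and their $k$th absolute sample moments are at most $C_k$ for every $k$. In this case, set $e=\varepsilon$.*

In a dependency graph, two disjoint sets of units with no edge between them are independent. Probabilities are conditional as in Assumption 1 unless stated otherwise. The researcher does not know the cumulants, the graph, or which case applies.

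In case (T), the errors are arbitrary fixed numbers. To interpret (1), suppose that $H_X$ has bounded absolute row sums, as it does with one set of fixed effects. Let $W=X\pi+U$, with $U$ centered and independent of $(X,\varepsilon)$. By multilinearity of cumulants, (1) holds in both of the following examples.

- $U$ has bounded moments and a dependency graph with degrees below $\kappa$. This covers unknown, possibly overlapping, clusters.
- $U=A\xi$, where $\xi$ has independent entries with bounded moments, and $A$ has absolute row sums at most $C$ and absolute column sums at most $\kappa$. This covers stable spatial autoregressions and shift-share designs with unknown weights.

In case (E), the treatment can have any spatial pattern. The errors need not be Gaussian, and each outcome can have its own correlation matrix.

### 2.3 Many Outcomes

We take the outcomes to be measured in comparable units, fixed in advance. Let $\Gamma=n^{-1}\sum_i\mathbb E[e_ie_i^\top]$.

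**Assumption 2 (Effective Number of Outcomes).** *For some $D$ with $1\le D\le n/\kappa$,*
$$\|\Gamma\|\le \frac dD\qquad\text{and}\qquad\frac1{nd}\sum_{i,j}\mathbb E\exp\big((e_i^{(j)})^2/C\big)\le C.$$

One can take $D\to\infty$ whenever $\kappa=o(n)$ and the first principal component of the errors explains a vanishing share of their variance. Define
$$\beta_j=\frac{w^\top e^{(j)}}{\sqrt{n\kappa}},\qquad v_j=\operatorname{Var}(\beta_j),\qquad \bar v=\frac1d\sum_jv_j,\qquad\sigma=\frac{\sqrt{n\kappa}}N.$$
Then $b^{(j)}=\sigma\beta_j$. The usual sandwich variance is $V^{(j)}=\sigma^2v_j$, and its average is $V=\sigma^2\bar v$.

**Assumption 3 (Nondegeneracy).** *At least half of the outcomes have $v_j\ge c$.*

For bounded $\kappa$, this says that the standard errors are of order $n^{-1/2}$. For growing $\kappa$, it says that the variance inflation is of order $\kappa$, as with clustered assignment and a fixed positive intracluster correlation.

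## 3. Placebos Built from Residuals

### 3.1 Products and Extrapolation

Consider case (T) with errors in $[-1,1]$. Let $K=\operatorname{Var}(w)$ and $S_{ii'}=\langle e_i,e_{i'}\rangle$. Averaging over all $k$-fold products of outcomes gives
$$\frac1{d^k}\sum_{j_1,\ldots,j_k}\mathbb E\Big(\sum_iw_ie_i^{(j_1)}\cdots e_i^{(j_k)}\Big)^2=\sum_{i,i'}K_{ii'}S_{ii'}^k.$$
We want the case $k=1$. Substituting residuals for errors destroys that case, but has little effect when $k\ge2$ and $D$ is large. So it suffices to approximate $x$ by a polynomial with no constant or linear term. For odd $R\ge3$, take
$$g(x)=x-\frac{\sin(R\arcsin x)}R=\sum_{k=3}^Rg_kx^k.\tag{2}$$
On $[-1,1]$, $|g(x)-x|\le1/R$. The resulting error is at most $R^{-1}\sum|K_{ii'}|\lesssim n\kappa/R$, *whatever the matrix $S$*. The same weights $g_k$ work for every higher moment.

> **Algorithm 1: Extrapolated Placebos**
>
> **Input:** The regressors, the residuals $\hat e_i$, and an odd integer $R\ge3$.
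>
> 1. For each even $m\le2R$, put $r(x)=(1+|x|_{2m}^{2m})^{1/(2m)}$. For $3\le k\le R$ and $J=(j_1,\ldots,j_k)\in[d]^k$, form the outcome
> $$r(\hat e_i)^{1-k}\,\hat e_i^{(j_1)}\cdots\hat e_i^{(j_k)}.$$
> Regress it on $(W,X)$, and let $\hat b^J$ be the coefficient on $W$. Set
> $$\hat M_m=\sum_{k=3}^Rg_k\,\frac1{d^k}\sum_{J\in[d]^k}(\hat b^J)^m.$$
> 2. By a measurable rule that depends only on $\hat M_2,\ldots,\hat M_{2R}$, choose a distribution $\hat F$ on $[0,\infty)$ that comes within $2^{-R}$ of minimizing
> $$Q(F)=\sum_{l=1}^R2^{-l}\min\Big\{1,\ \hat M_2^{-l}\,\Big|\int x^{2l}dF-\hat M_{2l}\Big|\Big\}.$$
>
> **Return** the $(1-\alpha)$-quantile $\hat t_\alpha$ of $\hat F$. If $\hat M_2\le0$, return zero.

### 3.2 Exact Coverage

**Theorem 1 (Recovery of the Placebo Distribution).** *Suppose that Assumptions 1 and 2 hold with $D\to\infty$. Let $R\to\infty$ with $R\le\frac14\log D$.*

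**(i)** *For every fixed even $m$,*
$$\hat M_m-M_m=O_p\big(R^{-1}(\kappa/n)^{m/2}\big).$$

**(ii)** *If Assumption 3 also holds and $\alpha\in(0,1/2)$, then*
$$\frac{\hat t_\alpha}{t^\star_\alpha}\overset p\to1\qquad\text{and}\qquad\frac1d\sum_{j=1}^d\mathbb I\big\{|\hat\tau^{(j)}-\tau^{(j)}|\le\hat t_\alpha\big\}\overset p\to1-\alpha.$$

Nothing in Theorem 1 requires different outcomes to have similar dependence. Their sampling variances can differ, so the placebo distribution need not be normal. A statement about one particular outcome requires some link to the others, and exchangeability is enough.

**Corollary 1 (The Outcome of Interest).** *Let $\alpha\in(0,1/2)$. In each of the following cases, $P\{|\hat\tau^{(1)}-\tau^{(1)}|\le\hat t_\alpha\}\to1-\alpha$. In (i) and (iii) the probability is unconditional.*

**(i)** *(Exchangeability.) The law of $(W,X,\varepsilon)$ is invariant to permutations of the outcomes, and the conditions of Theorem 1(ii) hold with probability tending to one.*

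**(ii)** *(Proportionality without Gaussianity.) The conditions of Theorem 1(ii) hold in case (E), the vectors $\varepsilon^{(j)}$ have a common covariance matrix, and $\mathbb E\exp((\varepsilon_i^{(1)})^2/C)\le C$.*

**(iii)** *(Proportionality without sparsity.) The covariates are fixed. The treatment is independent of the errors and satisfies (T) with $\kappa=o(n)$. The array $e$ is centered Gaussian, with*
$$\operatorname{Cov}(e_i^{(j)},e_{i'}^{(j')})=\lambda_{ii'}\gamma_{jj'},\qquad\lambda_{ii}\le C,\qquad\gamma_{jj}=1.$$
*With $\Lambda=(\lambda_{ii'})$, we have $\|\Lambda\|=o(n)$, $\|(\gamma_{jj'})\|=o(d)$, and $\operatorname{tr}(K\Lambda)\ge cn\kappa$. Finally, $R\to\infty$ sufficiently slowly.*

*In cases (ii) and (iii), moreover, $(\hat\tau^{(1)}-\tau^{(1)})/\hat M_2^{1/2}\overset d\to\mathsf N(0,1)$.*

**Remark 1.** Case (iii) is the Gaussian model of DIKR, with sparsity and bounded eigenvalues replaced by $\|\Lambda\|=o(n)$. Every pair of units may be correlated, and the errors may have long memory. This does not conflict with the lower bound of DIKR, which concerns a constant regressor. There, many undetectably small correlations can add up. A weakly dependent treatment averages them away. ∎

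## 4. Standard Errors at the Optimal Rate

The rate in Theorem 1 is logarithmic in $D$. For the second moment, a simpler estimator does much better. Let
$$\hat S_{ii'}=\langle\hat e_i,\hat e_{i'}\rangle,\qquad\mu_i=w_i^2/N,\qquad\psi(x)=\delta\tanh(x/\delta).$$
Solve the linear system
$$\sum_{i'}\mu_{i'}\,\psi'(\hat S_{ii'})\,(\hat a_i+\hat a_{i'})=1,\qquad i\in[n],\tag{3}$$
and set
$$\hat V=-\frac1{N^2}\sum_{i,i'}w_iw_{i'}(\hat a_i+\hat a_{i'})\,\psi(\hat S_{ii'}).\tag{4}$$
If (3) is singular, set $\hat V=0$.

Since $w^\top\hat Sw=0$, the choice $\hat a_i=1/2$ would turn (4) into the sandwich formula applied to $\hat S_{ii'}-\psi(\hat S_{ii'})$. That is a smoothly thresholded relative of TMO. Such an estimator is biased, because residuals understate covariance in the direction of the treatment. The weights (3) cancel this bias to first order. The threshold can then be of the same order as a typical correlation between unrelated units.

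**Theorem 2 (Variance Estimation).** *Suppose that Assumption 1(T) and Assumption 2 hold, and that*
$$\max_i|w_i|\le C,\qquad\max_i|e_i|_2\le C,\qquad\max_i\sum_{i'}|\operatorname{Cov}(w_i^2,w_{i'}^2)|\le C\kappa.\tag{5}$$
*Let $\delta=A/\sqrt D$ for a sufficiently large constant $A$. Then*
$$|\hat V-M_2|+|\hat V-V|=O_p\Big(\frac{\kappa}{n\sqrt D}\Big).$$

The last condition in (5) follows from (1) when $\kappa$ is bounded. It also holds in both examples of Section 2.2. A variance alone does not determine the placebo distribution, but it is enough for conservative inference.

**Corollary 2 (A Simple Interval).** *Under the conditions of Theorem 2, suppose that $\bar v\sqrt D\to\infty$. Then $\hat V/V\overset p\to1$, and*
$$\liminf\ \frac1d\sum_{j=1}^dP\Big\{(\hat\tau^{(j)}-\tau^{(j)})^2\le\frac{\hat V}{3\alpha}\Big\}\ge1-\alpha.$$

At the 95% level, this replaces the critical value 1.96 by about 2.58.

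## 5. Three Limits

Let $\kappa$ be even, $n=\kappa G$, and $d\le G$. Let $\mathcal P$ be the following class of models. There are no covariates, and every effect is *known* to be zero. The errors are a fixed array of signs with $\|\Gamma\|\le C_0$, where $C_0$ is a large universal constant. Treatment is assigned by independent fair signs to $G$ unknown clusters of size $\kappa$. For $d\ge C_0$, these models satisfy the conditions of Theorem 2 with $D=d/C_0$.

**Theorem 3 (Lower Bounds).** *In (i) and (ii), let $G\to\infty$, and take infima over all estimators $T$.*

**(i)** $\displaystyle\liminf\ \inf_T\sup_{P\in\mathcal P}P\Big\{|T-V|\ge\frac\kappa{100\,n\sqrt d}\Big\}\ge0.4.$

**(ii)** $\displaystyle\liminf\ \inf_T\sup_{P\in\mathcal P}P\Big\{|T-V^{(1)}|\ge\frac\kappa{100\,n}\Big\}\ge0.4.$

**(iii)** *Suppose that there are no covariates and that, given $(K,\Lambda)$, the vectors $W\sim\mathsf N(0,K)$ and $\varepsilon^{(1)},\ldots,\varepsilon^{(d)}\sim\mathsf N(0,\Lambda)$ are independent. There are two priors on $(K,\Lambda)$ with the following properties. Under both, all eigenvalues lie in $[1/3,12]$ with probability tending to one. For any $d$, the two laws can be coupled so that $(W,\hat e)$ is the same, while the error vectors $b$ differ by a factor $\sqrt2+o_p(1)$.*

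By part (i), the rate in Theorem 2 is minimax, even for a researcher whose $d$ outcomes are all known negative controls. It also shows that uniformly consistent variance estimation requires $d\to\infty$.

By part (ii), without a link between outcomes, no value of $d$ in this range identifies the variance for one particular outcome. This is why the general guarantee is an average.

By part (iii), Assumption 1 cannot be replaced by bounded eigenvalues. No function of the treatment and residuals is then ratio-consistent for $M_2$ or $t_\alpha^\star$.

## 6. Conclusion

Multiple outcomes carry enough information for valid regression inference under unknown dependence. For estimating the average sampling variance, outcomes with unknown effects are as useful as negative controls, up to a constant factor.

Some restrictions remain. The effects are constant across units. A factor that dominates the outcomes must be included among the covariates. The degree $R$ allowed by Theorem 1 grows very slowly, so that theorem mainly establishes what can be learned. With a few dozen outcomes, the estimator (4) is the more natural choice. We have not studied its finite-sample performance.

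## Appendix A. Proofs

For a tuple $\mathbf i=(i_1,\ldots,i_k)$, write $w_{\mathbf i}=\prod_lw_{i_l}$ and $e_{\mathbf i}=(e_{i_1},\ldots,e_{i_k})$. Put
$$s_{j,k}=\Big(\frac1n\sum_i\mathbb E|e_i^{(j)}|^k\Big)^{1/k}.$$
By Assumption 2 and Jensen's inequality, every fixed power of $s_{j,k}$ has a bounded average over $j$. The ratio $N/n$ is bounded above and away from zero in probability. Implicit constants may depend on the order of a fixed moment, but never on $R$.

### A.1 Moment Bounds

**Lemma A.1.** *Suppose that Assumptions 1 and 2 hold.*

**(i)** *We have $\mathbb E\beta_j=0$ and, for $k\ge2$,*
$$|\operatorname{cum}(\beta_{j_1},\ldots,\beta_{j_k})|\lesssim(\kappa/n)^{k/2-1}\prod_ls_{j_l,k}.$$
*In case (E), this remains true when $w$ is replaced by a column of $X$.*

**(ii)** *Let $q$ be even, and let $r\ge1$ be a function with $n^{-1}\sum_i\mathbb Er(e_i)^q\lesssim1$. If $h$ is measurable and $|h(x_1,\ldots,x_q)|\le\prod_lr(x_l)$, then*
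$$\Big|\mathbb E\sum_{\mathbf i\in[n]^q}w_{\mathbf i}\,h(e_{\mathbf i})\Big|\lesssim(n\kappa)^{q/2}.$$

**(iii)** *We have $d^{-2}\sum_{j,j'}\operatorname{Cov}(\beta_j,\beta_{j'})^2\lesssim1/D$ and $\mathbb E\|S\|_{\mathrm F}^2\lesssim n^2/D$.*

*Proof.* In case (T), let $\omega(\mathbf i)=|\operatorname{cum}(w_{i_1},\ldots,w_{i_k})|$. In case (E), join two positions of $\mathbf i$ when their units are equal or adjacent, and let $\omega(\mathbf i)$ indicate that the resulting graph is connected. In both cases $\omega$ is symmetric, and its sum with one index held fixed is $\lesssim\kappa^{k-1}$. In case (E), this follows by summing over spanning trees. Hölder's inequality then gives, for vectors $x^1,\ldots,x^k\in\mathbb R^n$,
$$\sum_{\mathbf i}\omega(\mathbf i)\prod_l|x^l_{i_l}|\lesssim n\kappa^{k-1}\prod_l\Big(\frac1n\sum_i|x_i^l|^k\Big)^{1/k}.\tag{A.1}$$

(i) Expand the cumulant by multilinearity and apply (A.1). In case (E), use that a joint cumulant of the errors vanishes unless $\omega(\mathbf i)=1$, and is otherwise $\lesssim\prod_ls_{j_l,k}$.

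(ii) In case (T), expand moments in cumulants. Only partitions $\pi$ of $[q]$ without singletons contribute, and these have $|\pi|\le q/2$. Applying (A.1) to each block, and using $\kappa\le n$, gives
$$\sum_{\mathbf i}|\mathbb Ew_{\mathbf i}|\prod_lr(e_{i_l})\lesssim\sum_\pi n^{|\pi|}\kappa^{q-|\pi|}\lesssim(n\kappa)^{q/2}.\tag{A.2}$$

In case (E), let $E_l$ integrate the $l$th argument against the common law of the $e_i$, and put $\tilde h=\prod_l(I-E_l)h$. Since $\sum_iw_i=0$, a function that omits any argument contributes zero to the sum. We may therefore replace $h$ by $\tilde h$.

If some position of $\mathbf i$ is isolated, then $\mathbb E\tilde h(e_{\mathbf i})=0$. In all cases,
$$|\mathbb E\tilde h(e_{\mathbf i})|\le\mathbb E\prod_l\big(r(e_{i_l})+\mathbb Er(e_1)\big)\lesssim1.$$
For tuples with no isolated position, the connected components form a partition without singletons. By (A.1), the sum of $|w_{\mathbf i}|$ over these tuples is again $\lesssim\sum_\pi n^{|\pi|}\kappa^{q-|\pi|}$.

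(iii) In both cases, $\operatorname{Var}(\sum_iw_i\,u^\top e_i)\lesssim n\kappa\,u^\top\Gamma u$ for all $u\in\mathbb R^d$. Hence $\operatorname{Var}(\beta)\preceq C\Gamma$, and
$$\|\operatorname{Var}(\beta)\|_{\mathrm F}^2\lesssim\|\Gamma\|\operatorname{tr}\Gamma\lesssim d^2/D.$$
In case (T), $\|S\|_{\mathrm F}^2=n^2\|\Gamma\|_{\mathrm F}^2/d^2\lesssim n^2/D$. In case (E), independent pairs have $\mathbb ES_{ii'}^2=\|\Gamma\|_{\mathrm F}^2/d^2$. There are at most $n\kappa\le n^2/D$ other pairs, and each contributes $O(1)$. ∎

### A.2 Proof of Theorem 1

#### Part (i)

Fix $m$ and put $q=2m$. With $r$ as in Algorithm 1, define
$$u(x)=x/r(x),\qquad f_k(x)=r(x)\,u(x)^{\otimes k}\in\mathbb R^{[d]^k}.$$
Note that $|u(x)|_q\le1$. Let
$$b_k=\frac1N\sum_iw_if_k(e_i),\qquad\hat b_k=\frac1N\sum_iw_if_k(\hat e_i).$$
Then $M_m=|b_1|_m^m$ and $\hat M_m=\sum_kg_k|\hat b_k|_m^m$.

*Step 1: Extrapolation.* For $\mathbf i\in[n]^m$, put $T_{\mathbf i}=d^{-1}\sum_j\prod_lu(e_{i_l})_j$. By Hölder's inequality, $|T_{\mathbf i}|\le1$. Expanding the $m$th power gives the identity
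$$N^m|b_k|_m^m=\sum_{\mathbf i\in[n]^m}w_{\mathbf i}\prod_lr(e_{i_l})\;T_{\mathbf i}^k.\tag{A.3}$$
Consequently,
$$N^m\Big(M_m-\sum_kg_k|b_k|_m^m\Big)=\sum_{\mathbf i}w_{\mathbf i}\prod_lr(e_{i_l})\,\big(T_{\mathbf i}-g(T_{\mathbf i})\big).$$
The square of the right side is a sum over $q$ indices, with a kernel bounded by $R^{-2}\prod r$. By Lemma A.1(ii), its expectation is $\lesssim R^{-2}(n\kappa)^m$. Hence
$$M_m-\sum_kg_k|b_k|_m^m=O_p\big(R^{-1}(\kappa/n)^{m/2}\big).\tag{A.4}$$
Identity (A.3) and the bound $|T_{\mathbf i}|\le1$ also hold with $q$ indices in place of $m$. The same lemma therefore gives
$$\sup_k\mathbb E|Nb_k|_q^q\lesssim(n\kappa)^{q/2}.\tag{A.5}$$

*Step 2: Replacing errors by residuals.* We have $\hat e=(I-\Pi)e$, where $\Pi$ projects onto orthogonal vectors $z_1,\ldots,z_p$ of squared norm $n$. In case (T), $p=1$ and $z_1=\sqrt{n/N}\,w$. In case (E), these vectors are $w$ and the columns of $X$. Put
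$$\eta_l=\frac1n\sum_iz_{il}e_i,\qquad c_{il}=\frac{w_iz_{il}}N,\qquad\Xi=2\sqrt n\sum_l\|c_{\cdot l}\|\,|\eta_l|_q.$$
The fourth moment conditions give $\sqrt n\|c_{\cdot l}\|=O_p(1)$. Lemma A.1(i) and the moment-cumulant formula give $|\eta_l|_q=O_p(\sqrt{\kappa/n})$. Thus $\Xi=O_p(\sqrt{\kappa/n})$.

Let $e(t)=(I-t\Pi)e$, so that $e_i(t)=e_i-t\sum_lz_{il}\eta_l$. Then
$$\hat b_k-b_k=-\sum_l\int_0^1\sum_ic_{il}\,\nabla f_k(e_i(t))[\eta_l]\,dt.\tag{A.6}$$
With $u=u(x)$, the directional derivative is
$$\nabla f_k(x)[\eta]=\sum_{a=1}^ku^{\otimes(a-1)}\otimes\eta\otimes u^{\otimes(k-a)}-(k-1)\,\nabla r(x)[\eta]\;u^{\otimes k}.\tag{A.7}$$
Since $r$ is 1-Lipschitz for $|\cdot|_q$, we have $|\nabla r(x)[\eta]|\le|\eta|_q$. It follows that
$$|\hat b_k-b_k|_q\le k\,\Xi.\tag{A.8}$$

In the norm $|\cdot|_2$ there is cancellation. Write $u_i=u(e_i(t))$. The Gram matrix of $e(t)$ is $S(t)=(I-t\Pi)S(I-t\Pi)$, so $\|S(t)\|_{\mathrm F}\le\|S\|_{\mathrm F}$. Also $|\langle u_i,u_{i'}\rangle|\le\min\{1,|S_{ii'}(t)|\}$. For every $c\in\mathbb R^n$ and $k'\ge1$, Cauchy–Schwarz gives
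$$\Big|\sum_ic_iu_i^{\otimes k'}\Big|_2^2=\sum_{i,i'}c_ic_{i'}\langle u_i,u_{i'}\rangle^{k'}\le\|c\|^2\,\|S\|_{\mathrm F}.$$
Apply this to each term of (A.7), with $k'=k-1$ or $k'=k$. For $k\ge2$, we obtain
$$|\hat b_k-b_k|_2\le k\,\Xi\,(\|S\|_{\mathrm F}/n)^{1/2}.\tag{A.9}$$
The last factor is $O_p(D^{-1/4})$, by Lemma A.1(iii).

*Step 3: Summation.* By the mean value theorem and Cauchy–Schwarz,
$$\big||\hat b_k|_m^m-|b_k|_m^m\big|\le m\,|\hat b_k-b_k|_2\,\big(|\hat b_k|_q+|b_k|_q\big)^{m-1}.$$
Up to sign, $\sin(R\arcsin x)$ is the Chebyshev polynomial of degree $R$. Its absolute coefficients sum to at most $(1+\sqrt2)^R$. So (A.5), (A.8), (A.9), and Markov's inequality give
$$\sum_k|g_k|\,\big||\hat b_k|_m^m-|b_k|_m^m\big|=O_p\Big(R^m(1+\sqrt2)^RD^{-1/4}(\kappa/n)^{m/2}\Big).$$
We have $D^{-1/4}\le\exp(-R)$ and $1+\sqrt2<\exp(1)$. The right side is therefore $O_p(R^{-1}(\kappa/n)^{m/2})$. Together with (A.4), this proves part (i). ∎

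#### Part (ii)

Recall that $\kappa/n\le1/D\to0$. For even $m$, Lemma A.1(i) gives
$$\mathbb E\beta_j^m=(m-1)!!\,v_j^{m/2}+O\big(\sqrt{\kappa/n}\,s_{j,m}^m\big).$$
Every term in the cumulant expansion of $\operatorname{Cov}(\beta_j^m,\beta_{j'}^m)$ contains either $\operatorname{Cov}(\beta_j,\beta_{j'})$ or a cumulant of order at least three. By Lemma A.1(i), Lemma A.1(iii), and Cauchy–Schwarz, the average of these covariances tends to zero. Hence
$$\sigma^{-m}M_m=(m-1)!!\,\frac1d\sum_jv_j^{m/2}+o_p(1).\tag{A.10}$$

Since $v_j\lesssim s_{j,2}^2$, Assumption 2 gives $d^{-1}\sum_jv_j^l\le C^l\,l!$. It suffices to prove the claim along subsequences on which the empirical distribution of the $v_j$ converges, with all its moments, to the law of some variable $v$.

Let $F_\infty$ be the law of $\sqrt v\,|Z|$, where $Z$ is an independent standard normal. Its $2l$th moment is at most $C^l(2l)!$, so it is determined by its even moments. By Assumption 3, $F_\infty(0)\le1/2$, and $F_\infty$ is continuous and strictly increasing on $(0,\infty)$. It therefore has a unique $(1-\alpha)$-quantile $t_\infty>0$.

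By (A.10) and part (i), $\sigma^{-2}\hat M_2$ has a positive limit, and each summand of $Q(F_n)$ tends to zero in probability. The weights $2^{-l}$ are summable, so $Q(F_n)\overset p\to0$. Hence $Q(\hat F)\overset p\to0$.

Thus, after rescaling by $\sigma$, every even moment of both $F_n$ and $\hat F$ converges in probability to that of $F_\infty$. By the method of moments, both rescaled distributions converge weakly in probability to $F_\infty$. It follows that $t^\star_\alpha/\sigma$ and $\hat t_\alpha/\sigma$ converge in probability to $t_\infty$, and that $F_n(\hat t_\alpha)\overset p\to1-\alpha$. ∎

### A.3 Proof of Corollary 1

(i) The statistic $\hat t_\alpha$ is a function of the regressors and errors that is symmetric in the outcomes. Coverage for outcome 1 therefore equals expected average coverage. Apply Theorem 1(ii), which is uniform over the conditioning variables, and bounded convergence.

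(ii) All the $v_j$ are equal. Along a subsequence they converge to a constant $v>0$. The preceding proof gives $\sigma^{-2}\hat M_2\overset p\to v$ and $\hat t_\alpha/\sigma\overset p\to\sqrt v\,\Phi^{-1}(1-\alpha/2)$. Lemma A.1(i) gives $\beta_1\overset d\to\mathsf N(0,v)$. Both claims follow.

(iii) Here $v_j=e^{(j)\top}Ke^{(j)}/(n\kappa)$ is random. Its mean, $\operatorname{tr}(K\Lambda)/(n\kappa)$, is bounded above and below and does not depend on $j$. Its variance is
$$2\operatorname{tr}((K\Lambda)^2)/(n\kappa)^2\lesssim\|\Lambda\|_{\mathrm F}^2/n^2\lesssim\|\Lambda\|/n\to0.$$
By Wick's formula, the matrix $\Gamma=e^\top e/n$ satisfies
$$\mathbb E\|\Gamma\|_{\mathrm F}^2/d^2\lesssim\|\Lambda\|/n+\|(\gamma_{jj'})\|/d\to0.$$
So, for some deterministic $D\to\infty$, Assumption 3 and the bound $\|\Gamma\|\le d/D$ hold with probability tending to one. By Markov's inequality, the exponential moment bounds, on average and for outcome 1, hold with probability arbitrarily close to one once $C$ is large.

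Along a subsequence, $v_1$ converges in probability to a constant $v>0$, and $d^{-1}\sum_j|v_j-v|\overset p\to0$. Now argue as in (ii), conditionally on $e$. ∎

### A.4 Proof of Theorem 2

**Lemma A.2.** *Let $\mu$ be a probability vector. Let $\chi$ be a symmetric matrix with entries in $[0,1]$ such that*
$$\max_i\sum_{i'}\mu_{i'}(1-\chi_{ii'})\le1/6.$$
*Define $(Lx)_i=\sum_{i'}\mu_{i'}\chi_{ii'}(x_i+x_{i'})$ and $\|x\|_\mu^2=\sum_i\mu_ix_i^2$. Then $L$ is invertible, $\|L^{-1}\mathbf 1\|_\infty\le3$, and $\|x\|_\mu\le\frac32\|Lx\|_\mu$.*

*Proof.* The map $L_0x=x+(\mu^\top x)\mathbf 1$ has inverse $x\mapsto x-\frac12(\mu^\top x)\mathbf 1$, whose sup-norm operator norm is at most $3/2$. That of $L-L_0$ is at most $1/3$. A Neumann series gives the first two claims. The last follows from
$$\sum_i\mu_ix_i(Lx)_i=\|x\|_\mu^2+(\mu^\top x)^2-\frac12\sum_{i,i'}\mu_i\mu_{i'}(1-\chi_{ii'})(x_i+x_{i'})^2\ge\frac23\|x\|_\mu^2.\qquad∎$$

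We work on the event $N\ge cn$. Then $\mu_i\lesssim1/n$ and $|b|_2\lesssim1$, so $\hat e_i=e_i-w_ib$ has bounded norm. We use throughout that
$$|\psi|\le\delta,\qquad0\le1-\psi'(x)\le\min\{1,x^2/\delta^2\},\qquad|\psi''|\le1/\delta.$$

*Step 1: The weights.* We have $\|\hat S\|\le\|S\|\le n/D$. Hence $\sum_{i'}\hat S_{ii'}^2\le\|\hat S\|\hat S_{ii}\lesssim n/D$, and likewise for $S$. For large $A$, Lemma A.2 therefore applies to $(\mu,\psi'(\hat S))$. It also applies to the nonrandom pair $(\bar\mu,\psi'(S))$, where $\bar\mu_i=\mathbb Ew_i^2/\mathbb EN$. Call the two maps $\hat L$ and $\bar L$. The vectors $\hat a=\hat L^{-1}\mathbf 1$ and $\bar a=\bar L^{-1}\mathbf 1$ have entries bounded by 3.

*Step 2: An exact cancellation.* Put $y_i=\langle\hat e_i,b\rangle+\frac12w_iM_2$. Then $S-\hat S=wy^\top+yw^\top$. Since $\sum_iw_i\hat e_i=0$,
$$w^\top y=\tfrac12NM_2,\qquad\|y\|^2\le\sum_i\langle e_i,b\rangle^2\le\|S\|M_2.$$
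As $M_2=O_p(\kappa/n)$, it follows that
$$\|S-\hat S\|_{\mathrm F}^2=O_p(n\kappa/D).\tag{A.11}$$

Expand $\psi(S_{ii'})$ around $\hat S_{ii'}$, multiply by $w_iw_{i'}(\hat a_i+\hat a_{i'})$, and sum. The constant term is $-N^2\hat V$. By (3), the linear term is exactly $2Nw^\top y=N^2M_2$. The remainder is $\lesssim\|S-\hat S\|_{\mathrm F}^2/\delta=O_p(n\kappa\delta)$. Writing $\zeta_i=\sum_{i'}w_{i'}\psi(S_{ii'})$, we obtain
$$N^2(M_2-\hat V)=2\sum_iw_i\bar a_i\zeta_i+2\sum_iw_i(\hat a_i-\bar a_i)\zeta_i+O_p(n\kappa\delta).\tag{A.12}$$

*Step 3: The two sums.* The first sum is a quadratic form in $w$ with nonrandom coefficients bounded by $3\delta$. By (A.2) with $q=4$ and $r=1$, it is $O_p(n\kappa\delta)$.

For the second, $\hat L(\hat a-\bar a)=\mathbf 1-\hat L\bar a$. Its $i$th entry is
$$\frac1N\sum_{i'}w_{i'}^2\big[1-\psi'(S_{ii'})(\bar a_i+\bar a_{i'})\big]+\sum_{i'}\mu_{i'}\big[\psi'(S_{ii'})-\psi'(\hat S_{ii'})\big](\bar a_i+\bar a_{i'}).$$
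The sum in the first term has mean zero, because $\bar L\bar a=\mathbf 1$. By (5), its variance is $\lesssim n\kappa$. The second term has squared $\mu$-norm $\lesssim\|S-\hat S\|_{\mathrm F}^2/(n\delta)^2$, which is $O_p(\kappa/n)$ by (A.11). Lemma A.2 now gives $\|\hat a-\bar a\|_\mu=O_p(\sqrt{\kappa/n})$.

Also, $\mathbb E\zeta_i^2\le\|K\|n\delta^2\lesssim n\kappa\delta^2$. The second sum in (A.12) is therefore at most
$$\sqrt N\,\|\hat a-\bar a\|_\mu\,\|\zeta\|=O_p(n\kappa\delta)$$
in absolute value. This proves the bound on $\hat V-M_2$.

*Step 4: The variance.* We have $M_2-V=\sigma^2d^{-1}\sum_j(\beta_j^2-v_j)$. By Lemma A.1,
$$\operatorname{Var}\Big(\frac1d\sum_j\beta_j^2\Big)=\frac1{d^2}\sum_{j,j'}\big[2\operatorname{Cov}(\beta_j,\beta_{j'})^2+\operatorname{cum}(\beta_j,\beta_j,\beta_{j'},\beta_{j'})\big]\lesssim\frac1D+\frac\kappa n\le\frac2D.\qquad∎$$

### A.5 Proof of Corollary 2

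Theorem 2 gives $\hat V/V-1=O_p(1/(\bar v\sqrt D))$. Since $\bar v$ is bounded, $D\to\infty$.

Fix $B$. Call an outcome regular if $v_j\le B\bar v$ and $n^{-1}\sum_i\exp((e_i^{(j)})^2/C)\le B$. All but a fraction $O(1/B)$ of the outcomes are regular. For these, the $k$th cumulant of $\beta_j/\sqrt{\bar v}$ is $\lesssim D^{1-k/4}(\bar v\sqrt D)^{-k/2}$, which tends to zero for every $k\ge4$.

If the first two cumulants of a sequence converge, and all cumulants beyond some order tend to zero, then the limit is normal (Janson, 1988, Theorem 1). A standard normal $Z$ satisfies $P\{|Z|>t\}\le1/(3t^2)$ for all $t>0$ (DasGupta, 2000). A subsequence argument thus gives, uniformly over regular outcomes,
$$P\{(b^{(j)})^2>\hat V/(3\alpha)\}\le\alpha v_j/\bar v+o(1).$$
Average over $j$, and let $B\to\infty$. ∎

### A.6 Proof of Theorem 3

#### Parts (i) and (ii)

As in the lower bound of DIKR, we hide the dependence in a random matching. Divide the units into $G$ left blocks and $G$ right blocks, each of size $\kappa/2$. Draw a uniform permutation $\pi$ of $[G]$. Let left block $h$ and right block $\pi(h)$ form a cluster.

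The units in a block share an error vector, $x_h$ on the left and $y_h$ on the right. The entries of $x$ are independent fair signs. Each entry of $y_{\pi(h)}$ independently agrees with the corresponding entry of $x_h$ with probability $(1+\rho)/2$. We compare $\rho=0$ with $\rho=\rho_1=1/(10\sqrt d)$.

Each of $x$ and $y$ is a $G\times d$ matrix of independent signs. Its norm is $O(\sqrt G)$ with probability tending to one (Vershynin, 2018, Theorem 4.4.5). So both priors concentrate on $\mathcal P$. Moreover,
$$V=\frac\kappa{2n}\Big(1+\frac1G\sum_h\langle x_h,y_{\pi(h)}\rangle\Big).$$
The average has mean $\rho$ and variance at most $1/(Gd)$. It is therefore within $\rho_1/4$ of $\rho$ with probability tending to one. On these events, the values of $V$ under the two priors are at least $\kappa/(40n\sqrt d)$ apart.

The law of $W$ is the same under both priors. Given $W$, the permutation $\pi$ is uniform among those that match blocks with equal treatment. The likelihood ratio is
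$$\mathbb E_\pi\prod_{h,j}\big(1+\rho_1x_{hj}y_{\pi(h)j}\big).$$
Let $\pi'$ be a conditionally independent copy of $\pi$, and let $c_\ell$ count the $\ell$-cycles of $\pi^{-1}\pi'$. Each such cycle contributes a factor $1+\rho_1^{2\ell}$ per outcome to the second moment. Hence
$$1+\chi^2=\mathbb E\prod_\ell(1+t_\ell)^{c_\ell},\qquad t_\ell=(1+\rho_1^{2\ell})^d-1\le2\cdot100^{-\ell}.$$

Given $W$, the permutation $\pi^{-1}\pi'$ consists of two independent uniform permutations. The cycle counts of a uniform permutation satisfy
$$\mathbb E\prod_\ell\binom{c_\ell}{m_\ell}\le\prod_\ell\frac1{\ell^{m_\ell}m_\ell!}$$
(Arratia, Barbour, and Tavaré, 2003, Chapter 1). Expanding each power binomially gives
$$1+\chi^2\le\exp\Big(2\sum_\ell t_\ell/\ell\Big)\le0.99^{-4}.$$
The total variation distance is thus below $0.11$, so every test between the priors has an error probability above $0.44$. An estimator within $\kappa/(100n\sqrt d)$ of $V$ identifies the prior on the events above. This proves (i).

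For (ii), correlate only the first outcome, with $\rho=1/10$. The other outcomes drop out of the likelihood ratio, and the same calculation applies with $d=1$.

#### Part (iii)

Let $\nu=2n$. Write $\mathrm{IW}(\nu,\Psi)$ for the inverse Wishart law, with density proportional to
$$\det(\Lambda)^{-(\nu+n+1)/2}\exp\big(-\tfrac12\operatorname{tr}(\Psi\Lambda^{-1})\big).$$
Under the first prior, $K=\Lambda\sim\mathrm{IW}(\nu,\nu I)$. Under the second, $K\sim\mathrm{IW}(\nu,\nu I)$ and $\Lambda\sim\mathrm{IW}(\nu+1,\nu I)$ are independent. The extreme eigenvalues of the inverses converge in probability to $(1\pm2^{-1/2})^2$ (Davidson and Szarek, 2001). This gives the stated eigenvalue bounds.

The law of $W$ is the same under both priors. The ratio $N/\nu$ is distributed as a ratio of independent $\chi^2_n$ and $\chi^2_{n+1}$ variables, so it converges in probability to one.

Under the first prior, Bayes' rule gives $\Lambda\mid W\sim\mathrm{IW}(\nu+1,\nu I+WW^\top)$. This is the law of $B\Lambda'B$, where $B=(I+WW^\top/\nu)^{1/2}$ and $\Lambda'\sim\mathrm{IW}(\nu+1,\nu I)$ is independent of $W$. Hence, if $(W,\varepsilon)$ has the second law, then $(W,B\varepsilon)$ has the first.

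The matrix $B$ stretches the direction of $W$ and fixes its orthogonal complement. It therefore leaves the residuals unchanged, and multiplies $b$ by $(1+N/\nu)^{1/2}=\sqrt2+o_p(1)$. ∎
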